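\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\bc}{\mathbf c}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Extremal weight modules and the Cauchy identity]{Level zero extremal weight modules\\ and the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beck and Nakajima, conjectured by Kashiwara, which expresses the global base of a level zero extremal weight module $V(\la)$ through Schur functions and a tensor product of fundamental modules. The proof covers all untwisted affine types and uses no basis of PBW type for the quantum algebra. The Schur functions come from the Cauchy identity, applied to matrix coefficients of the fundamental modules.
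\end{abstract}

\maketitle

\section{Introduction.}

The crystal of the modified quantum algebra of an affine Lie algebra $\ag$ is governed by Kashiwara's extremal weight modules $V(\la)$ \cite{K1}. If $\la$ has nonzero level, $V(\la)$ is an irreducible highest or lowest weight module. At level zero it is in general reducible, and its crystal is in general disconnected.

For a dominant level zero weight $\la=\sum_i m_i\vp_i$ there is a canonical map $\Phi_\la$ from $V(\la)$ to $\bigotimes_i V(\vp_i)^{\otimes m_i}$, and each tensor factor carries a loop automorphism $z_{i,\nu}$. Kashiwara conjectured in \cite[\S13]{K2} that $\Phi_\la$ identifies the global base of $V(\la)$ with the set of vectors $s(z^{-1})G(b')$. Here $s$ is a product of Schur polynomials and $b'$ lies in the principal component of the tensor product crystal.

For symmetric untwisted $\ag$ this was proved by Beck \cite[Theorem 1]{B} and, independently, by Nakajima \cite{N}. Their joint paper \cite{BN} treats all affine types. The three proofs rest on a crystal base of PBW type, either that of Beck, Chari and Pressley \cite{BCP} or its extension in \cite{BN}. To construct it one needs Drinfeld's realization, commutation and coproduct formulas for root vectors, and a determination of signs, which in \cite{BCP} depends on Lusztig's positivity theorem.

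In this note we prove the theorem for every untwisted $\ag$ without these tools. Twisted types are not considered. We start from the general theory of extremal vectors and global bases, recalled in \S2 and \S\ref{ext}. The main observation is that the matrix coefficients of $V(\vp_i)$ between the weights $\vp_i$ and $\vp_i-k\delta$ can take over the role of the imaginary root vectors. They are almost orthonormal because they belong to the dual global base. Their generating series is group-like in imaginary degrees because the loop automorphism commutes with the Chevalley generators. Neither property needs a computation, and together they give the Cauchy identity modulo $q$.

Several ideas are borrowed. The passage from almost orthonormal group-like series to Schur functions is the mechanism of \cite{BCP}, where these properties are established for root vectors. Proposition \ref{chi} is a version of the description of the highest weight space of a Weyl module in \cite{CP}, and our elements $x_{i,k}$ are modelled on the products $F_{\delta-\alpha_i}^{(k)}F_{\alpha_i}^{(k)}$ used in \cite{BCP,B}. Recognizing a global base up to sign by almost orthonormality is a standard device \cite[14.2]{L}, and the idea of fixing the signs inside extremal weight modules is from \cite[\S5]{BN}. The final step, by crystal operators and bar invariance, follows \cite{B,N}. We do not use any result of \cite{B,BCP,BN,CP,N}.

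\section{Notation and background.}

Let $\ag$ be an untwisted affine Lie algebra with simple roots $\alpha_j$ and coroots $h_j$ $(0\le j\le n)$, null root $\delta$, root lattice $Q$ and Weyl group $W$. Put $I=\{1,\dots,n\}$, and let $W_0\subset W$ be the finite Weyl group. We scale the invariant form so that short roots have square length $2$; thus our $q$ is the $q_s$ of \cite{K2}. The level zero fundamental weights are $\vp_i=\Lambda_i-a_i^\vee\Lambda_0$ $(i\in I)$. Throughout, $\la=\sum_{i\in I}m_i\vp_i$ with integers $m_i\ge0$.

Set $C=\sum_{i\in I}\Z_{\ge0}\alpha_i+\Z\delta$. If a sum of elements of $C$ lies in $\Z\delta$, then so does each summand. The translation $t_i=s_{\delta-\alpha_i}s_{\alpha_i}$ sends a level zero weight $\mu$ to $\mu-\langle h_i,\mu\rangle\delta$. The $t_i$ generate an abelian subgroup $T$, and $W=W_0T$.

\subsection{Quantum affine algebras and global bases}

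Let $U_q$ be the quantum affine algebra over $\Q(q)$. For $\beta\in Q$, the element $K_\beta$ acts on vectors of weight $\mu$ by $q^{(\beta,\mu)}$. The coproduct is
\[
\Delta E_j=E_j\otimes K_{-\alpha_j}+1\otimes E_j,\qquad
\Delta F_j=F_j\otimes1+K_{\alpha_j}\otimes F_j .
\]
Let $U_q'$ be generated by the $E_j,F_j,K_\beta$, and $U^-$ by the $F_j$. We write $U^-_\beta$ for the part of weight $-\beta$, and $|x|=\beta$ for $x\in U^-_\beta$. The divided power forms of $U_q$ over $\Q[q^{\pm1}]$ and of $U^-$ over $\Z[q^{\pm1}]$ are $(U_q)_\Q$ and $U^-_\Z$. The latter is free of finite rank in each degree, and at $q=1$ it specializes, over $\Q$, to $U(\mathfrak n^-)$. Let $A\subset\Q(q)$ be the ring of functions regular at $q=0$.

We use Lusztig's twisted coproduct $r$ and his nondegenerate symmetric form on $U^-$, for which different degrees are orthogonal (\cite[1.2, 1.4, 3.1.5]{L}, with $v=q^{-1}$). If $\sum x_1\otimes\dots\otimes x_N$ is the iterated $r$-coproduct of $x$, written with homogeneous factors, then
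\begin{equation}\label{r}
\begin{aligned}
(x,\xi_1\cdots \xi_N)&=\sum(x_1,\xi_1)\cdots(x_N,\xi_N),\\
\Delta^{(N)}x&=\sum x_1K_{|x_2|+\dots+|x_N|}\otimes x_2K_{|x_3|+\dots+|x_N|}\otimes\dots\otimes x_N .
\end{aligned}
\end{equation}
For $x\in U^-_\Z$ the factors may be taken in $U^-_\Z$. The global base $\{G(b)\mid b\in B(\infty)\}$ is a bar invariant basis of $U^-_\Z$, and $(G(b),G(b'))\in\delta_{bb'}+qA$ (\cite{K3}, \cite[Ch.~14]{L}). Inverting the Gram matrix shows that the dual basis $\{G^*(b)\}$ of $U^-$ satisfies
\begin{equation}\label{orth}
(G^*(b),G^*(b'))\in\delta_{bb'}+qA .
\end{equation}

The crystal operators $\tilde e_j,\tilde f_j$ act on every integrable module and commute with $U_q'$-linear maps. We call a composition of them a \emph{word}. If $(L,B)$ is a crystal base, a word maps $B$ to $B\sqcup\{0\}$ and is injective on the elements it does not kill.

Suppose that a module $M$ has a global base with respect to $(L,B)$, a bar involution and a $(U_q)_\Q$-form $M_\Q$. Then $G(b)$ is the unique bar invariant element of $L\cap M_\Q$ with residue $b$. The $G(b)$ form an $A$-basis of $L$, and
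\begin{equation}\label{bal}
\text{a bar invariant element of }qL\cap M_\Q\text{ is zero.}
\end{equation}

\subsection{Symmetric functions}

See \cite[Ch.~I]{M} for the following. Let $\Sym$ be the $\Q(q)$-algebra of functions symmetric in each of the alphabets $y_i=(y_{i,1},y_{i,2},\dots)$, $i\in I$. It is freely generated by the elementary symmetric functions $e_{i,k}=e_k(y_i)$, $k\ge1$. The products $s_\bc=\prod_i s_{\rho^{(i)}}(y_i)$, indexed by $n$-tuples of partitions $\bc=(\rho^{(i)})$, form a $\Z$-basis of the functions with integer coefficients.

Write $f|_\la$ for the result of setting $y_{i,\nu}=0$ for all $\nu>m_i$. The kernel of $f\mapsto f|_\la$ is generated by the $e_{i,k}$ with $k>m_i$. Let $\Par(\la)$ be the set of $\bc$ with $\ell(\rho^{(i)})\le m_i$ for all $i$. Then $s_\bc|_\la\ne0$ exactly when $\bc\in\Par(\la)$. Put
\[
d_i=y_{i,1}\cdots y_{i,m_i},\qquad
\cS_\la=\{d^{\,a}s_\bc|_\la \mid a\in\Z^I,\ \bc\in\Par(\la)\},
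\]
where $d^{\,a}=\prod_i d_i^{a_i}$. The set $\cS_\la$ consists of the irreducible characters of $\prod_iGL(m_i)$, so it is a $\Z$-basis of the symmetric Laurent polynomials with integer coefficients.

\section{The global base of $V(\la)$}

\subsection{Extremal vectors}\label{ext}

A vector $u$ of weight $\mu$ in an integrable module is \emph{extremal} if it belongs to a family $(S_wu)_{w\in W}$, with $S_1u=u$, such that for all $w$ and $j$, putting $p=\langle h_j,w\mu\rangle$,
\[
\begin{aligned}
E_jS_wu&=0,& F_j^{(p)}S_wu&=S_{s_jw}u &&\text{if }p\ge0,\\
F_jS_wu&=0,& E_j^{(-p)}S_wu&=S_{s_jw}u &&\text{if }p\le0 .
\end{aligned}
\]
The module $V(\la)$ is the universal one generated by an extremal vector $u_\la$ of weight $\la$. Once $\la$ is fixed, a vector or crystal element with weight in $\la+\Z\delta$ is called \emph{top}, and $M^\tp$ is the span of the top vectors of $M$. We need six facts from the general theory.

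\smallskip
\noindent(E1) $V(\la)$ has a global base, with crystal base $(L(\la),B(\la))$, form $(U_q)_\Q u_\la$ and $\overline{xu_\la}=\bar xu_\la$. The nonzero vectors $G(b)u_\la$, $b\in B(\infty)$, are distinct members of it. The isomorphism $V(w\la)\to V(\la)$, $u_{w\la}\mapsto S_wu_\la$, matches the global bases (\cite[Proposition 8.2.2]{K1}; see also \cite[\S2.6]{K4}).

Since $V(t_i\la)$ is $V(\la)$ with its weights shifted by $-m_i\delta$, we obtain commuting $U_q'$-linear automorphisms $\tau_i$ of $V(\la)$. They permute the global base, and $\tau_iu_\la=S_{t_i}u_\la$.

\smallskip
\noindent(E2) If $u$ is extremal of weight $\mu$ and $\beta$ is a positive real root with $(\beta,\mu)\ge0$, then $S_{s_\beta}u\in U^-u$. This is \cite[Proposition 2.8]{K4}, proved there for any symmetrizable algebra by a short induction on the height of $\beta$.

\smallskip
\noindent(E3) The weights of $V(\la)$ lie in $\la-C$, and every connected component of $B(\la)$ contains a top element (\cite[\S9.3]{K1}, \cite[Theorem 5.1, Corollary 5.2]{K2}).

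\smallskip
\noindent(E4) For $k\in\Z$, the space $V(\vp_i)_{\vp_i+k\delta}$ is spanned by the global base element $z_i^ku_{\vp_i}$, where $z_i=\tau_i^{-1}$ (\cite[\S5.2]{K2}).

\smallskip
Let $V'=\bigotimes_iV(\vp_i)^{\otimes m_i}$ and $u'=\bigotimes_iu_{\vp_i}^{\otimes m_i}$. Let $z_{i,\nu}$ be $z_i$ acting in the $\nu$-th factor of $V(\vp_i)^{\otimes m_i}$. \emph{We let the variable $y_{i,\nu}$ act as $z_{i,\nu}^{-1}$.} Put
\[
W'=U_q[y^{\pm1}]u',\qquad W'_\Q=(U_q)_\Q[y^{\pm1}]u' .
\]

\noindent(E5) The vector $u'$ is extremal, and $S_wu'=\bigotimes_i(S_wu_{\vp_i})^{\otimes m_i}$ (\cite[\S1]{AK}). The module $W'$ has a bar involution which fixes $u'$ and commutes with the $y_{i,\nu}$. It has a global base with form $W'_\Q$ and crystal base
\[
L(W')=W'\cap\bigotimes_iL(\vp_i)^{\otimes m_i},\qquad B(W')=\bigotimes_iB(\vp_i)^{\otimes m_i}
\]
(\cite[Theorem 8.5]{K2}).

\smallskip
\noindent(E6) Every connected component of $B(W')$ contains a top element. Indeed, the finite crystals $B(\vp_i)/z_i$ are simple (\cite[Theorem 5.17]{K2}), and a tensor product of simple crystals is connected (\cite[\S1]{AK}).

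\smallskip
Let $\Phi_\la\colon V(\la)\to W'$ be the homomorphism with $u_\la\mapsto u'$. It commutes with the bar involutions and respects the $(U_q)_\Q$-forms. By (E3) and (E4), $(W')^\tp$ is free over $\Q(q)[y^{\pm1}]$ with basis $u'$, and it meets $L(W')$ in $A[y^{\pm1}]u'$. By (E1) and (E4), $S_{t_i}u_{\vp_j}=u_{\vp_j}$ for $j\ne i$. Hence (E5) gives
\begin{equation}\label{tau}
S_{t_i}u'=d_iu',\qquad \Phi_\la\circ\tau_i=d_i\,\Phi_\la .
\end{equation}

\subsection{The action in imaginary degrees}

Consider the subalgebra $D=\bigoplus_{k\ge0}U^-_{k\delta}$. Define $\chi_\la\colon D\to\Q(q)[y^{\pm1}]$ by
\[
xu'=\chi_\la(x)u' .
\]
This is an algebra homomorphism, because the $y_{i,\nu}$ commute with $U^-$. By (E4) there are unique elements $\eta_{i,k}\in U^-_{k\delta}$ such that
\[
xu_{\vp_i}=(x,\eta_{i,k})\,z_i^{-k}u_{\vp_i}\qquad(x\in U^-_{k\delta}).
\]
Note that $\eta_{i,0}=1$. Form the power series
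\[
H_i(t)=\sum_{k\ge0}\eta_{i,k}t^k,\qquad
\Omega_\la(y)=\prod_{i\in I}\prod_{\nu=1}^{m_i}H_i(y_{i,\nu}),
\]
the product being ordered like the factors of $V'$. Series are paired coefficientwise.

\begin{lem}\label{pair}
For $x\in D$ we have $\chi_\la(x)=(x,\Omega_\la(y))$.
\end{lem}

\begin{proof}
Apply \eqref{r} to $u'$. By (E3), a term contributes only if every $|x_a|$ lies in $C$. These degrees have sum in $\Z\delta$, so each lies in $\Z\delta$. As $K_\delta$ acts trivially at level zero, the term contributes $\prod_a(x_a,H_{i_a}(y_{i_a,\nu_a}))u'$, where $(i_a,\nu_a)$ labels the $a$-th tensor factor. This product vanishes for all the other terms, and the first line of \eqref{r} gives the result.
\end{proof}

Thus $\chi_\la$ sends $U^-_{k\delta}$ to homogeneous polynomials of degree $k$. Setting some of the variables to zero turns $\chi_\la$ into $\chi_\mu$ in the remaining variables, where $\mu$ is obtained by omitting the corresponding tensor factors.

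\begin{lem}\label{elem}
\textup{(i)} $\tau_i(Du_\la)\subset Du_\la$.

\textup{(ii)} There are elements $x_{i,k}\in U^-_{k\delta}$ $(i\in I,\ k\ge1)$, independent of $\la$, such that $\chi_\la(x_{i,k})=e_{i,k}|_\la$, and $x_{i,k}u_\la=0$ if $k>m_i$.
\end{lem}

\begin{proof}
Applying (E2) to $S_{s_i}u_\la=F_i^{(m_i)}u_\la$ and $\beta=\delta-\alpha_i$ gives $\tau_iu_\la\in U^-F_i^{(m_i)}u_\la$. This vector is top, so it lies in $Du_\la$, and (i) follows.

Taking $\la=k\vp_i$ and using \eqref{tau}, we find $x_{i,k}\in U^-_{k\delta}\cap U^-F_i^{(k)}$ with
\[
\chi_{k\vp_i}(x_{i,k})=y_{i,1}\cdots y_{i,k}.
\]
For any $\la$ with $m_i<k$, the element $F_i^{(k)}$ kills $u_\la$, and hence so does $x_{i,k}$. Now let $\la$ be arbitrary. To find the coefficient of a monomial of degree $k$ in $\chi_\la(x_{i,k})$, set to zero all variables that do not occur in it. If fewer than $k$ of the $y_{i,\nu}$ remain, the coefficient is $0$. Otherwise the monomial is a product of $k$ distinct $y_{i,\nu}$, and the coefficient is $1$.
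\end{proof}

\begin{prop}\label{chi}
There is a graded algebra homomorphism $\chi\colon D\to\Sym$ with $\chi_\la(x)=\chi(x)|_\la$ for all $\la$. Moreover, $\Phi_\la$ is injective on $Du_\la$.
\end{prop}

\begin{proof}
Let $J$ be the left ideal of $U^-$ generated by the $U^-_\beta$ with $\beta\notin C$. By (E3), $J$ kills every $u_\la$. Let $p(k)$ be the dimension of $\Sym$ in degree $k$. We claim that $J\cap U^-_{k\delta}$ has codimension at most $p(k)$ in $U^-_{k\delta}$.

This subspace is the image of the multiplication map $\bigoplus_{\beta\notin C}U^-_{k\delta-\beta}\otimes U^-_\beta\to U^-_{k\delta}$. The map is defined over $\Z[q^{\pm1}]$ and its rank cannot increase at $q=1$, so it suffices to prove the claim in $U(\mathfrak n^-)$. Take a classical PBW basis in which the root vectors of degree outside $C$ stand on the right. Every monomial containing one of these lies in the image. In any other monomial of degree $k\delta$, all factors are imaginary. There are $p(k)$ such monomials, since each imaginary root has multiplicity $n$. This proves the claim.

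Lift each monomial in the $e_{i,k}$ to a monomial in the $x_{i,k}$. The $p(k)$ lifts of degree $k\delta$ are linearly independent modulo $J$, as one sees by applying $\chi_\la$ with all $m_i\ge k$. So the lifts form a basis of $D$ modulo $D\cap J$. Let $\chi$ be the linear map which kills $D\cap J$ and sends each lift to the original monomial. Then $\chi_\la(x)=\chi(x)|_\la$ for all $\la$, and therefore $\chi$ is multiplicative. It is surjective, with kernel $D\cap J$.

If $\Phi_\la(xu_\la)=0$ for some $x\in D$, then $\chi(x)$ lies in the ideal generated by the $e_{i,k}$ with $k>m_i$. Hence $x\in J+\sum_{i}\sum_{k>m_i}Dx_{i,k}$, and $xu_\la=0$ by Lemma \ref{elem}.
\end{proof}

\subsection{Schur functions}

In this subsection $b$ ranges over the elements of $B(\infty)$ with weight in $\Z\delta$.

\begin{lem}\label{cauchy}
The $\eta_{i,k}$ with $k\ge1$ are distinct members of the dual basis $\{G^*(b)\}$. If $y'$ is a second set of variables, then, coefficientwise modulo $qA$,
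\[
(\Omega_\la(y),\Omega_\la(y'))\equiv\sum_{\bc\in\Par(\la)}s_\bc(y)\,s_\bc(y').
\]
\end{lem}

\begin{proof}
Lemma \ref{elem} gives $(x_{i,1}^k,\eta_{j,k})=\delta_{ij}$ for $k\ge1$, so these elements are nonzero and distinct. By (E1) and (E4), exactly one $G(b)\in U^-_{k\delta}$ acts nontrivially on $u_{\vp_i}$, and it sends $u_{\vp_i}$ to $z_i^{-k}u_{\vp_i}$. This says that $\eta_{i,k}=G^*(b)$. By \eqref{orth},
\[
(H_i(t),H_j(t'))\equiv(1-tt')^{-\delta_{ij}} .
\]
By Lemma \ref{pair}, pairing with $\Omega_\la(y')$ is multiplicative on $D$. So is pairing with $H_i(t)=\Omega_{\vp_i}(t)$. Since the form is symmetric,
\begin{align*}
(\Omega_\la(y),\Omega_\la(y'))
&=\prod_{i,\nu}\bigl(H_i(y_{i,\nu}),\Omega_\la(y')\bigr)
=\prod_{i,\nu}\prod_{j,\kappa}\bigl(H_i(y_{i,\nu}),H_j(y'_{j,\kappa})\bigr)\\
&\equiv\prod_i\prod_{\nu,\kappa}(1-y_{i,\nu}y'_{i,\kappa})^{-1}.
\end{align*}
The Cauchy identity \cite[I, (4.3)]{M} finishes the proof.
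\end{proof}

\begin{prop}\label{schur}
For each $n$-tuple of partitions $\bc$ there is a unique $b_\bc$ with $\chi(G(b_\bc))=s_\bc$. For every other $b$ we have $\chi(G(b))=0$.
\end{prop}

\begin{proof}
Write $\chi(G(b))=\sum_\bc a_{b,\bc}s_\bc$ and put $\sigma_\bc=\sum_ba_{b,\bc}G^*(b)$. Both sums are finite, as $\chi$ is graded. Lemma \ref{pair} says that $\Omega_\la(y)=\sum_{\bc\in\Par(\la)}\sigma_\bc\,s_\bc(y)$. Taking the $m_i$ large in Lemma \ref{cauchy}, we obtain
\begin{equation}\label{sigma}
(\sigma_\bc,\sigma_{\bc'})\in\delta_{\bc\bc'}+qA .
\end{equation}

We show that the $a_{b,\bc}$ are integers. The $\eta_{i,k}$ belong to the dual basis, so they pair with $U^-_\Z$ into $\Z[q^{\pm1}]$. By \eqref{r} and Lemma \ref{pair}, it follows that $a_{b,\bc}\in\Z[q^{\pm1}]$. Since $G(b)u'$ is bar invariant for every $\la$, so is $a_{b,\bc}$. Finally, fix $\bc$ and take the least $N\ge0$ with $q^Na_{b,\bc}\in A$ for all $b$. If $N>0$, then by \eqref{orth} the value of $q^{2N}(\sigma_\bc,\sigma_\bc)$ at $q=0$ is a nonzero sum of squares, contrary to \eqref{sigma}. So $a_{b,\bc}$ is a bar invariant element of $\Z[q]$, that is, an integer.

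Now \eqref{orth} and \eqref{sigma} give $\sum_ba_{b,\bc}a_{b,\bc'}=\delta_{\bc\bc'}$. Each column of the integer matrix $(a_{b,\bc})$ therefore has a single nonzero entry $\epsilon_\bc=\pm1$, in some row $b_\bc$, and these rows are distinct. Thus $\chi(G(b_\bc))=\epsilon_\bc s_\bc$, and $\chi$ kills the other $G(b)$.

We prove $\epsilon_\bc=1$ by induction on the size of $\bc=(\rho^{(j)})$, starting from $\chi(1)=1$. Choose $i$ with $\rho^{(i)}\neq\emptyset$, and form $\bc^-$ by deleting the first column of $\rho^{(i)}$. Take $\la$ with $m_j=\ell(\rho^{(j)})$ for all $j$, so that $s_\bc|_\la=d_i\,s_{\bc^-}|_\la\ne0$. The vectors
\[
v=G(b_\bc)u_\la,\qquad v^-=\tau_i\bigl(G(b_{\bc^-})u_\la\bigr)
\]
lie in $Du_\la$ by Lemma \ref{elem}(i). By \eqref{tau} and induction, $\Phi_\la(\epsilon_\bc v)=\Phi_\la(v^-)\ne0$. Proposition \ref{chi} gives $\epsilon_\bc v=v^-$. By (E1), both $v$ and $v^-$ belong to the global base of $V(\la)$, so $\epsilon_\bc=1$.
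\end{proof}

\subsection{The image of $\Phi_\la$}

\begin{prop}\label{top}
$\Phi_\la$ is injective on $V(\la)^\tp$, and it maps the top elements of the global base onto $\{su'\mid s\in\cS_\la\}$.
\end{prop}

\begin{proof}
The vector $E_jS_wu_\la$ is either zero or in $U^-S_{s_jw}u_\la$. So $\sum_wU^-S_wu_\la$ is stable under the $E_j$, and it equals $V(\la)$. Write $w=w't$ with $w'\in W_0$ and $t=\prod_it_i^{a_i}$. The weight of $S_tu_\la=\tau^au_\la$ is dominant for $W_0$. Following a reduced expression of $w'$, we therefore get $S_wu_\la\in U^-\tau^au_\la$. Hence
\[
V(\la)^\tp=\sum_{a\in\Z^I}\tau^a(Du_\la).
\]
By Lemma \ref{elem}(i) this sum is a directed union. So \eqref{tau} and Proposition \ref{chi} give injectivity.

By Propositions \ref{chi} and \ref{schur}, $Du_\la$ is spanned by the global base elements $G(b_\bc)u_\la$, $\bc\in\Par(\la)$. The top elements of the global base are thus exactly the $\tau^aG(b_\bc)u_\la$. Their images are the $d^{\,a}s_\bc u'$.
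\end{proof}

\begin{prop}\label{lattice}
$\Phi_\la^{-1}(L(W'))=L(\la)$.
\end{prop}

\begin{proof}
Let $(L,B)$ be the crystal base of $V(\la)$ or of $W'$, and let $v$ be a weight vector. We claim that $v\in L$ if and only if $Xv\in L$ for every word $X$ which moves the weight of $v$ into $\la+\Z\delta$.

Necessity is clear. If $v\notin L$, choose $N\ge1$ with $q^Nv\in L\setminus qL$, and let $b\in B$ occur in the residue of $q^Nv$. By (E3) or (E6), some word $X$ takes $b$ to a top element of $B$. No other element of $B$ has the same image under $X$. Hence $X(q^Nv)\notin qL$, and $Xv\notin L$. This proves the claim.

Since $\Phi_\la$ preserves weights and commutes with words, the claim reduces the proposition to top vectors. For these it follows from Proposition \ref{top}: a combination of distinct elements of $\cS_\la$ lies in $A[y^{\pm1}]$ exactly when its coefficients lie in $A$.
\end{proof}

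\begin{cor}\label{inj}
Both $\Phi_\la$ and the induced map $\Phi^0_\la\colon L(\la)/qL(\la)\to L(W')/qL(W')$ are injective.
\end{cor}

\begin{proof}
The kernel of $\Phi_\la$ is a $\Q(q)$-subspace of the free $A$-module $L(\la)$, hence zero. Also $\Phi_\la^{-1}(qL(W'))=qL(\la)$.
\end{proof}

Let $B_0(W')$ be the connected component of $u'$ in $B(W')$. Write $s_\bc(z^{-1})$ for the operator $\prod_is_{\rho^{(i)}}(z_{i,1}^{-1},\dots,z_{i,m_i}^{-1})$ by which $s_\bc|_\la$ acts.

\begin{thm}
The injective map $\Phi_\la$ restricts to a bijection
\[
\{G(b)\mid b\in B(\la)\}\longrightarrow
\{s_\bc(z^{-1})\,G(b')\mid \bc\in\Par(\la),\ b'\in B_0(W')\}.
\]
\end{thm}

\begin{proof}
Let $b_0\in B(\la)$ be top, with $\Phi_\la(G(b_0))=su'$ and $s\in\cS_\la$ as in Proposition \ref{top}. For any word $X$ we have, in $L(W')/qL(W')$,
\[
\Phi_\la^0(Xb_0)=s\,Xu' .
\]
The map $\Phi^0_\la$ is injective. The operator $s$ kills no element of $B(W')$, since distinct monomials in the $y_{i,\nu}$ send such an element to distinct elements of $B(W')$. Hence $Xb_0\ne0$ if and only if $Xu'\neq0$. In that case
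\[
\Phi_\la(G(Xb_0))-s\,G(Xu')
\]
is a bar invariant element of $qL(W')\cap W'_\Q$, and it vanishes by \eqref{bal}.

As $b_0$ and $X$ vary, $Xb_0$ runs through $B(\la)$ by (E3), and $(s,Xu')$ runs through $\cS_\la\times B_0(W')$ by Proposition \ref{top}. So the image of the global base is
\[
\{s\,G(b')\mid s\in\cS_\la,\ b'\in B_0(W')\}.
\]
Finally, $d_i$ commutes with the crystal operators on $B(W')$, and $d_iu'=S_{t_i}u'$ lies in $B_0(W')$. Thus $d^{\,a}$ permutes $B_0(W')$. Also $d^{\,a}G(b')=G(d^{\,a}b')$, by the characterization of $G$. The factor $d^{\,a}$ in $s=d^{\,a}s_\bc|_\la$ can therefore be absorbed into $b'$.
\end{proof}

\begin{rem}
The crystal statements of \cite[\S13]{K2} follow as well. Modulo $q$, the theorem identifies $B(\la)$ with the set of all $s_\bc(z^{-1})b'$. A top element of $B_0(W')$ is a monomial times $u'$ and lies in the image of $\Phi^0_\la$, so the monomial is symmetric and equals some $d^{\,a}$. Apply this to each $m_i\vp_i$. The tensor product of the principal components of the $B(\vp_i)^{\otimes m_i}$ then has only the top elements $d^{\,a}u'$, so by (E6) it equals $B_0(W')$. As $\Phi_\la$ factors through $\bigotimes_i\Phi_{m_i\vp_i}$, comparing images gives $B(\la)\cong\bigotimes_iB(m_i\vp_i)$.
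\end{rem}

\end{document}
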